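\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\begin{center} {\Large \bf Boundary conditions and the unitarity bound\\[2mm] for scalars in Lifshitz}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\begin{abstract}
We determine how small the dimension of a scalar operator can be in Lifshitz holography. Andrade and Ross found that the alternative quantisation of a minimally coupled scalar becomes unstable at $m^2 = m^2_{BF}+1$, and proposed the bound $\Delta \geq \frac12(d_s+z)-1$. We show that for every $z>1$, a two-derivative mixing with finitely many other fields makes the alternative quantisation stable and ghost-free in the whole normalizable range $m^2_{BF}<m^2<m^2_{BF}+z^2$. We embed these fields in Einstein gravity coupled to a sigma model, and prove for $d_s\geq2$ that all linearised fluctuations of its Lifshitz vacuum, including those of the metric, have positive energy. Every dimension $\Delta>\frac12(d_s-z)$ therefore occurs holographically. This is optimal, as unitarity and locality imply $\Delta\geq\frac12(d_s-z)$. We also give a field theory derivation of the bound of Andrade and Ross, from the additional assumption of reflection positivity in a spatial direction.
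\end{abstract}

\section{Introduction}

Gravitational duals for fixed points with the scaling symmetry $t\to\lambda^z t$, $\vec x\to\lambda\vec x$ are modelled on the Lifshitz spacetime \cite{KLM},
\begin{equation}\label{lif}
ds^2=-\frac{dt^2}{u^{2z}}+\frac{du^2+d\vec x^2}{u^2}.
\end{equation}
Here the boundary is at $u=0$, there are $d_s$ coordinates $\vec x$, and we take $z>1$. It will be convenient to write $D=d_s+z$. A scalar of mass $m^2=m^2_{BF}+\nu^2$, where $m^2_{BF}=-D^2/4$, has the two falloffs
\begin{equation}
\phi\sim\phi_-u^{\Delta_-}+\phi_+u^{\Delta_+},\qquad \Delta_\pm=\frac D2\pm\nu .
\end{equation}
The Dirichlet condition $\phi_-=0$ gives a dual operator of dimension $\Delta_+$. To obtain dimensions below $D/2$ one needs the alternative quantisation, with the Neumann condition $\phi_+=0$.

In AdS it is well understood how far this can be taken. The slow falloff is normalizable for $\nu<1$ \cite{BF}, and $\Delta_-$ reaches the conformal unitarity bound at $\nu=1$ \cite{KW}. Attempts to go further meet ghosts or infrared divergences \cite{CM,AM}. The bulk and the field theory thus agree on the allowed dimensions.

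The Lifshitz case was studied by Andrade and Ross \cite{AR} and by Keeler \cite{Keeler}, who showed that the slow falloff is normalizable for $\nu<z$. However, \cite{AR} found that the Neumann theory acquires modes with growth rate proportional to $k^z$ when $\nu$ passes $1$. This was shown analytically for $z=2$ and numerically for other $z$. (Metric fluctuations were considered in \cite{AR2}.) On this basis it was proposed that scalar operators in Lifshitz theories, or at least in holographic ones, satisfy
\begin{equation}\label{arbound}
\Delta\geq\frac12(d_s+z)-1 .
\end{equation}
This leaves a gap above the free field value $\frac12(d_s-z)$, and an explanation in the field theory was left as an open problem.

In this paper, we show that holographic theories fill the whole gap. In section \ref{model} we couple the scalar to a finite tower of spatial tensors, chosen so that the energy is a sum of squares which converges on the slow falloff. We also obtain these couplings from Einstein gravity minimally coupled to a sigma model with a positive definite target metric. We construct the Neumann boundary condition in section \ref{norm}. In section \ref{stab} we prove that it has no ghosts and no growing modes for
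\begin{equation}\label{range}
m^2_{BF}<m^2<m^2_{BF}+z^2,
\end{equation}
for all $z>1$ and $d_s\geq1$, both on \eqref{lif} and on black holes of any temperature. For $d_s\geq2$ we then prove that the fluctuations of the metric and of the matter supporting \eqref{lif} also have positive energy. The dimensions $\Delta_-$ obtained in this way cover the interval between $\frac12(d_s-z)$ and $D/2$, so \eqref{arbound} fails for every $z>1$.

We turn to the field theory in section \ref{ft}. We show that unitarity and a weak form of locality imply
\begin{equation}\label{bound}
\Delta\geq\frac12(d_s-z),
\end{equation}
so the range \eqref{range} cannot be enlarged by any other choice of couplings. The argument is a sum rule, and it has a precedent in the inequality $z\geq2-\eta$ for kinetic Ising models \cite{AH,Halperin}, which is \eqref{bound} with $2\Delta=d_s-2+\eta$. We then show that \eqref{arbound} does hold for operators with a finite static susceptibility, if the Euclidean theory is reflection positive in a {\it spatial} direction. The same property accounts for the instability found in \cite{AR}. Lorentz invariance makes it equivalent to unitarity, but for $z>1$ it is an independent assumption. We discuss the scope of these results in section \ref{concl}.

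\section{Bulk theory}
\label{model}

Fix $0<\nu<z$, and write $\phi=u^{D/2}\chi_0$ and $\theta=u\partial_u$. For a minimally coupled scalar, the gradient energy of the slow falloff $\chi_0\sim u^{-\nu}$ is proportional to $\int_0 k^2u^{1-2\nu}du$, which diverges for $\nu\geq1$. A counterterm removes the divergence, but the remainder need not be positive. We will instead let a vector field cancel the gradient of the scalar near the boundary, let a rank two tensor cancel the gradient of the vector, and continue until the integral converges. The first step is borrowed from Mindlin's theory of elastic plates \cite{Mindlin}, where the slope of the plate is replaced by an independent field.

\subsection{Wave equations}

Let $n$ be the integer part of $\nu$, so $n\leq\nu<n+1$. For $j=0,\ldots,n$, let $\phi_j=u^{D/2}\chi_j$ be a real field in the rank $j$ symmetric tensor representation of $SO(d_s)$, traces included, with $\phi_0=\phi$. We set $\chi_{-1}=\chi_{n+1}=0$, choose any $\mu>0$, and define
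\begin{equation}\label{RT}
\cR_j=(\theta+\nu-j)\chi_j,\qquad \cT_j=u\,\vec\partial\otimes\chi_j-\mu\chi_{j+1}.
\end{equation}
Contracting indices with $\delta_{ik}$, we take the action
\begin{equation}\label{act}
S_\phi=\frac12\int dt\,d^{d_s}x\,\frac{du}u\sum_{j=0}^n\left(u^{2z}|\partial_t\chi_j|^2-|\cR_j|^2-|\cT_j|^2\right).
\end{equation}
This is invariant under translations, rotations and the Lifshitz scaling. Every component has the canonical kinetic term in the metric \eqref{lif}, so propagation is causal. The cross term in $|\cR_j|^2$ is a total derivative, which amounts to a boundary term proportional to $|\phi_j|^2$. We will add no other counterterms. For $n=0$, \eqref{act} is the usual action for the alternative quantisation.

For plane waves $e^{-i\omega t+i\vec k\cdot\vec x}$, the equations of motion are
\begin{equation}\label{eom}
\theta^2\chi_j-(\nu_j^2+k^2u^2-\omega^2u^{2z})\chi_j=i\mu u\left(\vec k\cdot\chi_{j+1}-{\rm Sym}(\vec k\otimes\chi_{j-1})\right),
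\end{equation}
where
\begin{equation}
\nu_0=\nu,\qquad \nu_j=\sqrt{(\nu-j)^2+\mu^2}\quad (j\geq1).
\end{equation}
The first of these is $(\Box-m^2)\phi=\mu u\,\vec\partial\cdot\phi_1$ with $m^2=m^2_{BF}+\nu^2$. The mixing vanishes at $u=0$, so it does not change $\Delta_\pm$.

\subsection{Coupling to gravity}

To obtain \eqref{act} from a generally covariant theory, we regard the components of the $\phi_j$ as spacetime scalars, and add $d_s+1$ further scalars $\Psi=(U,\vec X)$ with $U>0$. Define the one-forms
\begin{equation}
\Theta_j=d\phi_j-(\Delta_-+j)\,\phi_j\frac{dU}U-\mu\,\phi_{j+1}\cdot\frac{d\vec X}U ,
\end{equation}
and consider
\begin{equation}\label{full}
S=\int\frac{\sqrt{-g}}{16\pi G_N}\left[R+d_szD-\frac{a(\partial U)^2+b(\partial\vec X)^2}{U^2}\right]-\frac12\int\sqrt{-g}\sum_jg^{\alpha\beta}\Theta_{j\alpha}\cdot\Theta_{j\beta},
\end{equation}
where
\begin{equation}
a=d_s(z-1),\qquad b=D(z-1).
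\end{equation}
Since $dU$, $d\vec X$ and the $\Theta_j$ form a basis of one-forms on field space, the target metric is positive definite. The $\Theta_j$ are invariant under
\begin{equation}
\delta\phi_j=\mu^{-j}U^{\Delta_-+j}(\partial^jP)(\vec X)
\end{equation}
for any polynomial $P$ of degree at most $n$. The relation between the masses and the mixing in \eqref{eom} is therefore protected by a polynomial shift symmetry, of the kind introduced in \cite{GGHY}.\footnote{Shift symmetric fields in AdS were studied holographically in \cite{BEH}. There the alternative quantisation is not unitary.}

At $\phi_j=0$, the field equations are
\begin{equation}\label{feq}
E_{\alpha\beta}\equiv R_{\alpha\beta}-S_{\alpha\beta}+zDg_{\alpha\beta}=0,\qquad \tr B=0 .
\end{equation}
Here $S_{\alpha\beta}=\partial_\alpha\Psi\cdot\partial_\beta\Psi$ and $B_{\alpha\beta}=\nabla_\alpha\partial_\beta\Psi$ are formed with the target metric $(a\,dU^2+b\,d\vec X^2)/U^2$, which has constant curvature $-1/a$. These equations have the solution
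\begin{equation}\label{bh}
ds^2=-\frac{f\,dt^2}{u^{2z}}+\frac{du^2}{fu^2}+\frac{d\vec x^2}{u^2},\quad f=1-\Big(\frac u{u_h}\Big)^D,\quad U=u,\quad\vec X=\vec x .
\end{equation}
Indeed $R^t{}_t=-zD$, $R^u{}_u=-zD+af$ and $R^i{}_k=-D\delta^i_k$, while $\Box\log u=-D$ reduces the $U$ equation to $aD=bd_s$. The limit $u_h\to\infty$ is \eqref{lif}, whose isometries are combined with target space isometries to preserve $\Psi$. This background is not new: it is a neutral member of the family of axion-dilaton scaling solutions in \cite{Gout} (see also \cite{ALT,AW}).

On \eqref{lif}, the last term in \eqref{full} is exactly \eqref{act}. As this term is quadratic in the $\phi_j$, they decouple from the fluctuations of $g$ and $\Psi$ at linear order. We can therefore treat the two sectors in turn.

\section{Normalizability and boundary conditions}
\label{norm}

In this section, we show that the slow falloff of $\phi$ has finite norm and finite energy, and that the natural boundary condition for \eqref{act} is $\phi_+=0$. At fixed $\vec k$, the Klein-Gordon inner product and the potential energy reduce to
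\begin{equation}\label{forms}
\langle\chi,\chi\rangle=\int_0^\infty\frac{du}u\,u^{2z}\sum_j|\chi_j|^2,\qquad
\cE(\chi,\chi)=\int_0^\infty\frac{du}u\sum_j\left(|\cR_j|^2+|\cT_j|^2\right).
\end{equation}
Let $\cQ$ be the space of profiles for which both are finite. The map $\chi\mapsto(\cR,\cT)$ is a differential operator on its maximal domain, so $\cE$ is a closed, densely defined, non-negative form. By the representation theorem for such forms \cite{Kato}, it is the form of a unique self-adjoint operator $\cA\geq0$. As in \cite{IW,Keeler}, the dynamics is then defined by $\partial_t^2\chi=-\cA\chi$. Our task is to identify the boundary condition which this imposes.

Since $\theta(u^\nu\chi_0)=u^\nu\cR_0$, every $\chi\in\cQ$ has a well-defined slow falloff coefficient,
\begin{equation}\label{trace}
\phi_-[\chi]=\lim_{u\to0}u^\nu\chi_0=u^\nu\chi_0(u)-\int_0^u\frac{dv}v\,v^\nu\cR_0(v).
\end{equation}
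Averaging over $1\leq u\leq2$ and using the Cauchy-Schwarz inequality,
\begin{equation}\label{trb}
|\phi_-[\chi]|^2\leq {\rm const}\left(\cE(\chi,\chi)+\int_1^2du\,|\chi_0|^2\right),
\end{equation}
with a constant depending only on $\nu$. To see that $\phi_-$ can be non-zero, take a smooth cutoff $\eta(u)$ which is $1$ for $u<1$ and $0$ for $u>2$, and set
\begin{equation}\label{tau}
\tau_j=\eta(u)\,u^{j-\nu}\,(i\vec k/\mu)^{\otimes j}.
\end{equation}
For $u<1$, all the $\cR_j[\tau]$ vanish, and so do the $\cT_j[\tau]$ with $j<n$. The remaining term is $\cT_n[\tau]=O(u^{n+1-\nu})$. The energy of $\tau$ is thus finite because $\nu<n+1$, and its norm is finite because $\nu<z$.

Any $\chi\in\cQ$ can now be written as
\begin{equation}\label{split}
\chi=\phi_-\tau+\psi,\qquad\phi_-[\psi]=0 .
\end{equation}
By \eqref{trace}, $\psi_0(u)=\int_0^u(v/u)^\nu\cR_0[\psi]\,dv/v$. This is a convolution in $\log u$ with an integrable kernel, so $\psi_0\in L^2(du/u)$. The relations
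\begin{equation}
\mu\psi_{j+1}=iu\,\vec k\otimes\psi_j-\cT_j[\psi],\qquad\theta\psi_j=\cR_j[\psi]-(\nu-j)\psi_j
\end{equation}
then show inductively that all the $\psi_j$ and $\theta\psi_j$ are in $L^2(du/u)$ near $u=0$. At large $u$ the same follows from \eqref{forms}. Cutting off on unit intervals in $\log u$, we can therefore approximate $\psi$ in norm and in energy by profiles of compact support. In particular, the slow falloffs $u^{-\nu_j}$ of the tensors are excluded, and $\phi_-$ is the only boundary mode which has been set free.

\subsection{Asymptotic expansion}
\label{asym}

We next show that a solution of \eqref{eom} with finite energy near the boundary behaves as
\begin{equation}\label{exp}
\chi_0=\phi_-u^{-\nu}+\phi_+u^\nu+o(u^\nu),\qquad\chi_j=\phi_-\tau_j+o(u^{\nu-j})\quad(j\geq1),
\end{equation}
and that these expansions can be differentiated once. There are no terms between the two falloffs of $\chi_0$, and no logarithm appears there even for integer $\nu$.

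Substituting \eqref{split} in \eqref{eom}, we find that at small $u$
\begin{equation}\label{psieq}
(\theta^2-\nu_j^2)\psi_j=O(u^2)\psi_j+O(u)\psi_{j\pm1}+O(u^{2z+j-\nu})+\delta_{jn}O(u^{n+2-\nu}).
\end{equation}
Thus $\theta^2\psi_j$ is also square integrable, and so $\psi_j$ and $\theta\psi_j$ are bounded. We use an elementary consequence of variation of parameters. Suppose $y$ is bounded and $(\theta^2-\nu_j^2)y=O(u^p)$ with $p>0$. Then $y$ and $\theta y$ are $O(u^{p'})$ for every $p'<\min(p,\nu_j)$. If $p>\nu_j$, then $y={\rm const}\,u^{\nu_j}+O(u^p)$, with the corresponding expansion for $\theta y$.

Let $p_j\geq0$ be the supremum of the $p$ for which $\psi_j$ and $\theta\psi_j$ are $O(u^p)$. Let $e_j$ be the minimum of $\nu_j$ and the exponents of the inhomogeneous terms in \eqref{psieq}. Since $\mu>0$, $\nu<z$ and $\nu<n+1$, we have $e_0=\nu$, and $e_j>\nu-j\geq0$ for $j\geq1$. Equation \eqref{psieq} gives $p_j\geq\min(e_j,\,p_j+2,\,p_{j\pm1}+1)$. Iterating this inequality,
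\begin{equation}
p_j\geq\min_i\left(e_i+|i-j|\right).
\end{equation}
Hence $p_0\geq\nu$, and $p_j>\nu-j$ for $j\geq1$. The right hand side of the $j=0$ equation is then $O(u^p)$ for some $p>\nu$, which proves \eqref{exp}.

For a solution $\chi\in\cQ$ and any $\zeta\in\cQ$, it follows that
\begin{equation}\label{green}
\cE(\zeta,\chi)-\omega^2\langle\zeta,\chi\rangle=-2\nu\,\phi_-[\zeta]^*\,\phi_+[\chi].
\end{equation}
Indeed, the left hand side vanishes for $\zeta$ of compact support, and so by approximation whenever $\phi_-[\zeta]=0$. For $\zeta=\tau$, integration by parts leaves $-\lim_{u\to0}\sum_j\tau_j^*\cdot\cR_j[\chi]$. By \eqref{exp}, only $j=0$ contributes, and it gives $-2\nu\phi_+$.

The operator $\cA$ is defined by the absence of this boundary term. It therefore imposes the Neumann condition $\phi_+=0$ on the scalar, together with Dirichlet conditions on the tensors.

\section{Stability for Neumann boundary conditions}
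\label{stab}

Suppose there were a mode with ${\rm Im}\,\omega>0$ which is regular, that is exponentially damped, in the interior, and satisfies our boundary conditions with $\phi_+=\kappa\phi_-$. The Neumann condition is $\kappa=0$, and $\kappa>0$ describes the double-trace flow to the Dirichlet theory. Setting $\zeta=\chi$ in \eqref{green},
\begin{equation}\label{pos}
\omega^2\langle\chi,\chi\rangle=\cE(\chi,\chi)+2\nu\kappa|\phi_-|^2 .
\end{equation}
For $\kappa\geq0$ this forces $\omega$ to be real, a contradiction. There are thus no growing modes anywhere in the range \eqref{range}. There are also no ghosts, since the inner product is the unmodified Klein-Gordon one and $\cA\geq0$.

\subsection{Two-point function}
\label{twopt}

We now check that $\cO=\phi_-$ is a non-trivial operator of dimension $\Delta_-$ with a positive spectral function. Set $\omega=i\Omega$ with $\Omega>0$, and couple $\phi_-$ to a source $J$. The field then satisfies $\cE(\zeta,\chi)+\Omega^2\langle\zeta,\chi\rangle=\phi_-[\zeta]^*J$ for all $\zeta\in\cQ$, so \eqref{green} gives the usual identification $J=-2\nu\phi_+$.

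By \eqref{trb}, $\phi_-$ is a continuous functional on $\cQ$. Hence $\phi_-[\chi]=\langle v,(\cA+1)^{1/2}\chi\rangle$ for some normalizable $v$. The response $G=\phi_-/J$ is then $\langle v,(\cA+1)(\cA+\Omega^2)^{-1}v\rangle$. By the spectral theorem and the Cauchy-Schwarz inequality,
\begin{equation}\label{G}
G(\Omega,k)=\int_0^\infty\frac{d\rho_k(s)}{s+\Omega^2}=\max_{\chi\in\cQ}\frac{|\phi_-[\chi]|^2}{\cE(\chi,\chi)+\Omega^2\langle\chi,\chi\rangle},
\end{equation}
where $\rho_k$ is a positive measure. Replacing $\chi(u)$ by $\chi(\lambda u)$ in the last expression shows that
\begin{equation}\label{scal}
G(\lambda^z\Omega,\lambda k)=\lambda^{-2\nu}G(\Omega,k),
\end{equation}
as required for an operator of dimension $D/2-\nu$.

The variational formula also determines $G$ up to a bounded factor:
\begin{equation}\label{two}
\frac{c_1}{(k+\Omega^{1/z})^{2\nu}}\leq G(\Omega,k)\leq\frac{c_2}{(k+\Omega^{1/z})^{2\nu}},
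\end{equation}
with constants $c_1,c_2>0$. By \eqref{scal} it suffices to prove this for $k+\Omega^{1/z}=1$. The lower bound follows by taking $\chi=\tau$. For the upper bound, we must control the integral in \eqref{trb} by the denominator in \eqref{G}. If $\Omega^{1/z}\geq\frac12$, the term $\Omega^2\langle\chi,\chi\rangle$ does this. Otherwise $k\geq\frac12$, and we use $uk|\chi_j|\leq|\cT_j|+\mu|\chi_{j+1}|$ for $j=n,n-1,\ldots,0$ to bound $|\chi_0|$ on $[1,2]$ by a constant times $\sum_j|\cT_j|$.

In particular, the static susceptibility $G(0,k)$ is finite and positive. We will see in section \ref{origin} that this is where the minimally coupled scalar fails.

\subsection{Black holes}

The instability of \cite{AR} was also present on a black hole, so it is natural to ask if it reappears on \eqref{bh}. There the only change in \eqref{forms} is that the integrals end at $u_h$, with a factor $1/f$ in the norm and a factor $f$ multiplying $|\cR_j|^2$. We still have $\cR_j[\tau]=0$ near the boundary. Since $f-1=O(u^D)$ and $D>2$, the only new type of term in \eqref{psieq} is $O(u^2)\theta\psi_j$, and the derivation of \eqref{exp} is unchanged. An ingoing mode with ${\rm Im}\,\omega>0$ vanishes at the horizon as a positive power of $f$, so it has finite norm and energy and produces no boundary term there. Thus \eqref{pos} holds again, and the $\phi_j$ have no growing modes at any temperature or momentum.

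\subsection{Metric fluctuations}
\label{metric}

It remains to consider the fluctuations of $g$ and $\Psi$ about \eqref{lif}. We will show that for $d_s\geq2$ and all $z>1$, their canonical energy \cite{HW} is non-negative, and vanishes only for pure gauge data. A growing mode with conserved energy must have zero energy, so this excludes such modes.

A surface of constant $t$ has metric $\bar g_{AB}$ and lapse $N=u^{-z}$, with $\bar\nabla^2N=zDN$. All integrals below use the measure $N\sqrt{\bar g}\,du\,d^{d_s}x=u^{-D-1}du\,d^{d_s}x$. The linearised data are $h_{AB}=\delta\bar g_{AB}$, $\xi=\delta\Psi$, the extrinsic curvature $K_{AB}$, and the normal derivative $\Pi$ of $\Psi$. They satisfy the constraints
\begin{equation}\label{con}
\delta(\bar R-\tr S)=0,\qquad\bar\nabla^A(K_{AB}-\bar g_{AB}K)=\Pi\cdot\partial_B\Psi .
\end{equation}
We select the fast falloffs by requiring $h$, $\xi$, their first derivatives, $K_{AB}$ and $\Pi$ to be square integrable. The surface is complete and homogeneous, so fields of compact support are dense and we may integrate by parts. Omitting the factor $1/16\pi G_N$, the energy is $H_K+H_V$, where
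\begin{equation}
H_K=\int\left(K_{AB}K^{AB}-K^2+|\Pi|^2\right),
\end{equation}
and $H_V$ is the second order term in $I=-\int(\bar R+d_szD-\tr S)$, with the measure varied as well.

We will need the operator $L=-N^{-2}\bar\nabla^AN^2\bar\nabla_A$ and its adjoint $L^\dagger=-\bar\nabla^2+zD$. Since
\begin{equation}
\int yLy=\int\left(|\bar\nabla y|^2+\tfrac12zDy^2\right),
\end{equation}
both are invertible by the Lax-Milgram theorem. By elliptic regularity, a square integrable source gives a solution with two square integrable derivatives.

For $H_K$ we follow the method of \cite{PW}. Displacing the surface by a proper time $\ell$ adds
\begin{equation}
\delta K_{AB}=N^{-1}\bar\nabla_{(A}Y_{B)},\qquad\delta\Pi=N^{-1}Y^A\partial_A\Psi,\qquad Y_A=N\partial_A\ell-\ell\,\partial_AN .
\end{equation}
Integrating by parts shows that this is orthogonal, with respect to $H_K$, to every solution of the momentum constraint. It is itself such a solution, so it leaves $H_K$ unchanged. Its trace is $-L^\dagger\ell$, so we can choose $\ell$ to set $K=0$. Then $H_K\geq0$, with equality only if $K_{AB}$ and $\Pi$ vanish in this gauge.

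For $H_V$, we use the fact that $I$ is the Euclidean action per unit time of a static configuration. Let $h_{\alpha\beta}$ be the static perturbation of the Euclidean metric formed from $h_{AB}$ and an arbitrary $\delta N$. As $I$ is linear in $N$, the first constraint in \eqref{con} makes its second variation independent of $\delta N$. Writing $\tilde h_{\alpha\beta}=h_{\alpha\beta}-\frac12g_{\alpha\beta}\tr h$, we therefore have the gauge invariant expression
\begin{equation}\label{HV}
H_V=\frac12\int\left(\tilde h^{\alpha\beta}\delta E_{\alpha\beta}-2\,\xi\cdot\delta(\tr B)\right).
\end{equation}
With $w_\alpha=\xi\cdot\partial_\alpha\Psi$ and $C_\alpha=\nabla^\beta\tilde h_{\alpha\beta}-2w_\alpha$, the linearisation of \eqref{feq} is
\begin{align}
\delta E_{\alpha\beta}&=-\tfrac12\Box h_{\alpha\beta}-R_{\alpha\gamma\beta\delta}h^{\gamma\delta}+S_{\gamma(\alpha}h_{\beta)}{}^\gamma+2\,\xi\cdot B_{\alpha\beta}+\nabla_{(\alpha}C_{\beta)},\label{dE}\\
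\delta(\tr B)&=\Box\xi-a^{-1}\left(\xi\,\tr S-w^\alpha\partial_\alpha\Psi\right)-h^{\alpha\beta}B_{\alpha\beta}-(C^\alpha+2w^\alpha)\partial_\alpha\Psi .
\end{align}

We first remove the trace of $h$. By \eqref{con}, $\tr\delta E=-2\delta(N^{-1}\bar\nabla^2N)$, which is $2L(\delta N/N)$ plus a square integrable term built from $h_{AB}$. We choose $\delta N$ to make this vanish. Next, a static diffeomorphism $v$ tangent to the surface leaves $\delta E_{\alpha\beta}$ unchanged, and shifts $C_\alpha$ by $(\Box-zD)v_\alpha-S_{\alpha\beta}v^\beta$. This operator is invertible by the same argument as for $L$, so we can set $C_\alpha=0$. The trace of \eqref{dE} now reads $(-\frac12\Box+zD)\tr h=0$, and hence $\tr h=0$. Equation \eqref{HV} becomes
\begin{align}\label{HV2}
H_V=\int\Big[&\tfrac14|\nabla h|^2-\tfrac12R_{\alpha\gamma\beta\delta}h^{\alpha\beta}h^{\gamma\delta}+\tfrac12S_{\alpha\beta}h^{\alpha\gamma}h^\beta{}_\gamma+2h^{\alpha\beta}\,\xi\cdot B_{\alpha\beta}\nonumber\\
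&+|\nabla\xi|^2+a^{-1}\left(|\xi|^2\tr S-|w|^2\right)+2|w|^2\Big].
\end{align}

We estimate this in the orthonormal frames along the coordinate directions, labelled $(0,u,i)$ in spacetime and $(U,i)$ in the target. The curvature is diagonal, with sectional curvatures $\mathcal K_{0u}=-z^2$, $\mathcal K_{0i}=-z$ and $\mathcal K_{ui}=\mathcal K_{ik}=-1$, and
\begin{equation}
R_{\alpha\gamma\beta\delta}h^{\alpha\beta}h^{\gamma\delta}=\sum_{\alpha\neq\gamma}\mathcal K_{\alpha\gamma}\left(h_{\alpha\alpha}h_{\gamma\gamma}-h_{\alpha\gamma}^2\right).
\end{equation}
The non-zero components of $S$ and $B$ are
\begin{equation}
S_{uu}=a,\qquad S_{ik}=b\,\delta_{ik},\qquad B^U_{00}=-z\sqrt a,\qquad B^U_{ik}=\frac{z\sqrt a}{d_s}\delta_{ik}.
\end{equation}
Write $h_{00}=p$, $h_{uu}=q$ and $h_{ik}=s\delta_{ik}+\hat h_{ik}$ with $\hat h$ traceless, so that $p+q+d_ss=0$. The frames are parallel along $u$, so we can apply the Hardy inequality $\int(\theta y)^2\geq\frac14D^2\int y^2$ to each component. In the Euclidean time direction the connection gives
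\begin{equation}
|\nabla_0h|^2=2z^2\Big[(p-q)^2+\sum_ih_{ui}^2\Big].
\end{equation}
We discard the non-negative terms $|\nabla_ih|^2$ and $|\nabla_i\xi|^2$.

What remains of the integrand is an algebraic quadratic form. The components $\hat h_{ik}$, $h_{ui}$ and $\xi_i$ appear only through their squares, with coefficients at least
\begin{equation}
\frac{D^2-8}{16},\qquad\frac{D^2-8}8,\qquad\frac{D^2}4
\end{equation}
respectively. These are positive since $D>3$. The other components contribute
\begin{align}
W={}&\frac{D^2}{16}(p^2+q^2+d_ss^2)+\frac{z^2}2(p-q)^2+z^2pq+d_s(zp+q)s\nonumber\\
&+\frac a2q^2+\frac{d_s(d_s-1+b)}2s^2+2z\sqrt a\,\xi_U(s-p)+M\xi_U^2,
\end{align}
where
\begin{equation}
M=\tfrac14D^2+D+2a=2z(d_s+1)+\tfrac14D(D-4).
\end{equation}
Using $p+q+d_ss=0$, we can rearrange this as
\begin{align}
W={}&\frac{D^2-8}{16}(p^2+q^2+d_ss^2)+\frac12(p-q)^2+\frac{z-1}2\left[z(p^2+d_ss^2)+(D+2)q^2\right]\nonumber\\
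&+2z\sqrt a\,\xi_U(s-p)+M\xi_U^2 .
\end{align}
We complete the square in $\xi_U$ and use $(s-p)^2\leq(1+1/d_s)(p^2+d_ss^2)$. The coefficient of $p^2+d_ss^2$ is then
\begin{equation}
\frac{D^2-8}{16}+\frac{z(z-1)D(D-4)}{8M},
\end{equation}
and all the other terms are squares with positive coefficients. This coefficient is clearly positive for $D\geq4$. The only other case is $d_s=2$ with $1<z<2$. There $M>5z$ and $(z-1)(4-D)\leq\frac14$, so the second term exceeds $-\frac1{40}$, while the first exceeds $\frac1{16}$. Thus $W$ is positive definite. It follows that $H_V\geq0$, with equality only if $h$ and $\xi$ vanish in our gauge, which completes the proof.

\section{Bounds in the field theory}
\label{ft}

We now ask which dimensions are allowed on general grounds. The bounds derived in the next two subsections assume neither a gravitational dual nor a large $N$ limit.

\subsection{Unitarity bound}

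Let $\cO$ be a Hermitian operator of dimension $\Delta$ in a unitary theory, whose ground state is invariant under translations and scaling. Its Wightman function is the Fourier transform of a positive measure $d\rho(E,\vec k)$ supported on $E\geq0$. We need only the measure $d\sigma=E\,d\rho$, which scales with weight $2\Delta+z$. We assume that it is tempered and non-zero, so that $\cO$ is not time independent.\footnote{If $\rho$ itself is tempered, scaling also requires $\Delta>0$. For $z>d_s$, the range \eqref{range} includes $\Delta_-\leq0$. As for the free massless scalar in two dimensions, one must then take derivatives of $\cO$ to obtain infrared finite correlators.} Let $\cO_\varphi$ be the convolution of $\cO$ with a real Schwartz function $\varphi$ of unit integral, and define
\begin{equation}
\mathcal C(t,\vec x)=i\langle[\partial_t\cO_\varphi(t,\vec x),\cO_\varphi(0,0)]\rangle=2\int d\sigma\,|\hat\varphi|^2\cos(Et-\vec k\cdot\vec x).
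\end{equation}
A Lifshitz theory has no light cone, so we cannot ask for this to vanish at large $|\vec x|$. Our locality assumption is only that
\begin{equation}\label{loc}
Z_\epsilon(t)=\int d^{d_s}x\,e^{-\epsilon^2x^2/2}\,\mathcal C(t,\vec x)
\end{equation}
stays bounded at $t=0$ as $\epsilon\to0$. This says that the response to a spatially uniform source is finite, and it holds whenever the commutator is integrable over space.

These assumptions imply \eqref{bound}. Doing the Gaussian integral and rescaling $(E,\vec k)\to(\epsilon^zE,\epsilon\vec k)$, we find
\begin{equation}\label{Z}
Z_\epsilon(t)=2(2\pi)^{d_s/2}\,\epsilon^{2\Delta+z-d_s}\int d\sigma\,|\hat\varphi(\epsilon^zE,\epsilon\vec k)|^2\,e^{-k^2/2}\cos(\epsilon^zEt).
\end{equation}
At $t=0$, Fatou's lemma shows that the lower limit of the integral is at least $\int d\sigma\,e^{-k^2/2}>0$. So $Z_\epsilon(0)$ can only be bounded if $2\Delta+z-d_s\geq0$.

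If equality holds, the same argument shows that $\int d\sigma\,e^{-k^2/2}$ is finite. By dominated convergence, $Z_\epsilon(t)$ then has a non-zero limit which is independent of $t$. At the level of the two-point function, $\int d^{d_s}x\,\partial_t\cO$ is thus a conserved charge, and $\cO$ is the Goldstone field which it shifts.

The locality assumption cannot be dropped, since $d\rho=k^{2\Delta-d_s}\delta(E-k^z)\,dE\,d^{d_s}k$ is positive and tempered for any $\Delta>0$. The free scalar is the member of this family with $\Delta=\frac12(d_s-z)$, and it does satisfy the assumption. So do the operators of section \ref{twopt}. For them, $d\sigma=\frac12d\rho_k(E^2)\,d^{d_s}k/(2\pi)^{d_s}$, and $\int d\rho_k\,|\hat\varphi|^2\leq{\rm const}\,G(1,k)$ is bounded in $k$ by \eqref{two}, which bounds \eqref{loc}. The bound \eqref{bound} is therefore sharp, and there is no gap above it.

\subsection{Spatial reflection positivity}

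The stronger bound \eqref{arbound} follows if the Euclidean theory is also reflection positive under $x^1\to-x^1$, with the scalar $\cO$ even under the reflection. This means that we would also obtain a positive Hilbert space by treating $x^1$ as time. The result is the analogue of the inequality $\eta\geq0$ for reflection positive spin systems \cite{FSS}.

We use the K\"all\'en-Lehmann theorem \cite{GJ}: the Fourier transform of a tempered, rotation invariant, reflection positive two-point function has the form
\begin{equation}\label{KL}
\int_0^\infty\frac{d\varsigma(s)}{s+k^2},\qquad\varsigma\geq0,
\end{equation}
up to subtractions polynomial in $k^2$. The reflection commutes with translations in Euclidean time, so this applies to $G(\Omega,k)$ at each fixed $\Omega\neq0$. We assume that this function is not identically zero, and that the static susceptibility is finite, in the sense that $G(\Omega,1)$ is bounded as $\Omega\to0$.

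Write $\Delta=D/2-\nu$; there is nothing to prove unless $\nu>0$. By scaling,
\begin{equation}
G(1,k)=k^{-2\nu}G(k^{-z},1)=O(k^{-2\nu})\quad{\rm as}\ k\to\infty .
\end{equation}
Since this tends to zero, there are no subtractions, as one sees by differentiating in $k^2$ until they are removed and integrating back from infinity. By \eqref{KL}, $k^2G(1,k)$ is then positive and non-decreasing. This requires $\nu\leq1$, which is \eqref{arbound}. The value $\nu=1$ is attained by $G=(k^2+|\Omega|^{2/z})^{-1}$, which has a positive spectral representation in both $k^2$ and $\Omega^2$.

It follows that the theories of section \ref{model} with $\nu>1$ are not reflection positive in space, although they are unitary.

\subsection{Origin of the instability}
\label{origin}

Spatial reflection positivity also explains why the extra fields were needed. Let $F=-2\nu\phi_+/\phi_-$, evaluated on the solution which is regular in the interior. The Dirichlet two-point function is $-F$, and the Neumann one is $1/F$ \cite{KW}. Take $\nu$ to be non-integer, and suppose that the Dirichlet theory obeys a once-subtracted dispersion relation,
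\begin{equation}\label{disp}
F(\Omega,k)=c\,k^{2\nu}+\int_0^\infty\frac{\Omega^2\,d\rho^+_k(s)}{s(s+\Omega^2)},\qquad\rho_k^+\geq0,
\end{equation}
with $c\neq0$ and $F\to\infty$ as $\Omega\to\infty$. The imaginary part of $F$ has the sign of ${\rm Im}\,\Omega^2$, and $F$ increases along the positive $\Omega$ axis. At each $k\neq0$ the Neumann theory therefore has exactly one growing mode if $c<0$, and none if $c>0$.

If the static Dirichlet correlator $-c\,k^{2\nu}$ is reflection positive, its discontinuity at negative $k^2$ gives $d\varsigma=\pi^{-1}c\sin(\pi\nu)\,s^\nu ds$ in \eqref{KL}. Hence $c\sin\pi\nu>0$. For $1<\nu<2$, every such theory has an unstable alternative quantisation, whatever its bulk couplings.

The minimally coupled scalar with $\nu<z$ is an example. Its static solution $\chi_s=2(k/2)^\nu K_\nu(ku)/\Gamma(\nu)$ is normalizable, and gives $c=2^{1-2\nu}\Gamma(1-\nu)/\Gamma(\nu)$. If $\cA_D\geq0$ is the Dirichlet operator, the solution at frequency $i\Omega$ is $\chi_s-\Omega^2(\cA_D+\Omega^2)^{-1}\chi_s$. Taking its Wronskian with $\chi_s$ gives
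\begin{equation}
F=c\,k^{2\nu}+\Omega^2\langle\chi_s,\cA_D(\cA_D+\Omega^2)^{-1}\chi_s\rangle .
\end{equation}
This has the form \eqref{disp}, and it diverges at large $\Omega$ because $\chi_s$ has infinite Dirichlet energy. We recover the instability of \cite{AR} for $1<\nu<\min(2,z)$. More generally it occurs when the integer part of $\nu$ is odd, rather than for all $\nu>1$.

\section{Discussion}
\label{concl}

We have shown that, with suitable two-derivative couplings, normalizability is the only restriction on the alternative quantisation of a scalar in Lifshitz. Together with the Dirichlet theories, this realises every dimension $\Delta>\frac12(d_s-z)$, and the endpoint is the unitarity bound of the field theory. The agreement between bulk and boundary familiar from AdS thus extends to all $z>1$. The two thresholds $\nu=z$ and $\nu=1$ found in \cite{AR} correspond to reflection positivity in time and in space respectively, and only the first is required of a quantum theory.

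Our bulk results concern linearised fluctuations, and so describe the dual theory at leading order in large $N$. We have not addressed nonlinear stability. The proof in section \ref{metric} covers the vacuum with $d_s\geq2$; for $d_s=1$, and on the black holes, we have shown stability only for the fields $\phi_j$. Finally, \eqref{full} is a phenomenological model. It would be interesting to know if a similar chain of axion couplings arises in a string compactification with a Lifshitz vacuum, and how close to \eqref{bound} such an example can come.

\begin{thebibliography}{99}

\bibitem{KLM} S.~Kachru, X.~Liu and M.~Mulligan, ``Gravity duals of Lifshitz-like fixed points,'' arXiv:0808.1725.

\bibitem{BF} P.~Breitenlohner and D.~Z.~Freedman, ``Stability in gauged extended supergravity,'' Annals Phys.\ {\bf 144} (1982) 249.

\bibitem{KW} I.~R.~Klebanov and E.~Witten, ``AdS/CFT correspondence and symmetry breaking,'' hep-th/9905104.

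\bibitem{CM} G.~Comp\`ere and D.~Marolf, ``Setting the boundary free in AdS/CFT,'' arXiv:0805.1902.

\bibitem{AM} T.~Andrade and D.~Marolf, ``AdS/CFT beyond the unitarity bound,'' arXiv:1105.6337.

\bibitem{AR} T.~Andrade and S.~F.~Ross, ``Boundary conditions for scalars in Lifshitz,'' arXiv:1212.2572.

\bibitem{Keeler} C.~Keeler, ``Scalar boundary conditions in Lifshitz spacetimes,'' arXiv:1212.1728.

\bibitem{AR2} T.~Andrade and S.~F.~Ross, ``Boundary conditions for metric fluctuations in Lifshitz,'' arXiv:1305.3539.

\bibitem{AH} R.~Abe and A.~Hatano, Prog.\ Theor.\ Phys.\ {\bf 41} (1969) 941.

\bibitem{Halperin} B.~I.~Halperin, Phys.\ Rev.\ B {\bf 8} (1973) 4437.

\bibitem{Mindlin} R.~D.~Mindlin, ``Influence of rotatory inertia and shear on flexural motions of isotropic, elastic plates,'' J.\ Appl.\ Mech.\ {\bf 18} (1951) 31.

\bibitem{GGHY} T.~Griffin, K.~T.~Grosvenor, P.~Ho\v{r}ava and Z.~Yan, ``Multicritical symmetry breaking and naturalness of slow Nambu-Goldstone bosons,'' arXiv:1308.5967.

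\bibitem{BEH} E.~Blauvelt, L.~Engelbrecht and K.~Hinterbichler, ``Shift symmetries and AdS/CFT,'' arXiv:2211.02055.

\bibitem{Gout} B.~Gout\'eraux, ``Charge transport in holography with momentum dissipation,'' arXiv:1401.5436.

\bibitem{ALT} T.~Azeyanagi, W.~Li and T.~Takayanagi, ``On string theory duals of Lifshitz-like fixed points,'' arXiv:0905.0688.

\bibitem{AW} T.~Andrade and B.~Withers, ``A simple holographic model of momentum relaxation,'' arXiv:1311.5157.

\bibitem{Kato} T.~Kato, {\it Perturbation Theory for Linear Operators}, Springer (1966), chapter VI.

\bibitem{IW} A.~Ishibashi and R.~M.~Wald, ``Dynamics in non-globally-hyperbolic static spacetimes III: anti-de Sitter spacetime,'' hep-th/0402184.

\bibitem{HW} S.~Hollands and R.~M.~Wald, ``Stability of black holes and black branes,'' arXiv:1201.0463.

\bibitem{PW} K.~Prabhu and R.~M.~Wald, ``Black hole instabilities and exponential growth,'' arXiv:1501.02522.

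\bibitem{FSS} J.~Fr\"ohlich, B.~Simon and T.~Spencer, ``Infrared bounds, phase transitions and continuous symmetry breaking,'' Commun.\ Math.\ Phys.\ {\bf 50} (1976) 79.

\bibitem{GJ} J.~Glimm and A.~Jaffe, {\it Quantum Physics: A Functional Integral Point of View}, 2nd ed., Springer (1987), chapter 6.

\end{thebibliography}

\end{document}
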